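\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,tikz}

\def\Lat{\mathsf{L}}
\def\cones{\operatorname{Cones}}
\def\e{\mathbf{e}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Cutting corners in the poset of rational cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubeladze and Micha\l ek ordered the rational cones in $\RR^d$ by adjoining one monoid generator at a time, and proved that for $d=3$ this order coincides with inclusion. We give a short proof of their theorem, based on division with remainder. The arithmetic step works in all dimensions and shows that every simplicial cone can be reached from each of its faces.
\end{abstract}

\maketitle

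\section{Introduction}

The lattice points of a rational cone form an additive monoid. One can try to pass from a cone to a larger one by adjoining generators to this monoid one at a time, in such a way that every intermediate monoid again consists of all lattice points of a cone. This defines the poset $\cones(d)$ of Gubeladze and Micha\l ek \cite{GM}, a companion of the poset of normal polytopes \cite{Jumps}. They conjectured that the passage is always possible \cite[Conjecture 2.6]{GM} and proved this for $d=3$ \cite[Theorem 3.2]{GM}; see \cite{Survey} for a later survey. In this note we give a simpler proof of their theorem (Theorem \ref{main}). It rests on one observation, valid in every dimension: cutting a simplicial corner off a cone is a descent in the poset (Lemma \ref{corner}). In Section \ref{Further} we deduce two further statements, one on simplicial cones of any dimension and one on height 1 extensions.

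The proof in \cite{GM} starts with a simplicial $3$-cone and one of its facets. It forms the cone spanned by the facet and all lattice points of the fundamental parallelepiped, triangulates it, and bounds the multiplicities of the pieces by a determinant inequality special to dimension $3$. The chains given by induction are then glued together and completed by a Hilbert basis extension. The general case is reduced to full-dimensional cones and settled by induction on the number of visible facets. Our argument chooses a single lattice point at each stage and uses no Hilbert bases, triangulations or determinants. The intermediate cones are defined by inequalities, so nothing has to be glued, and cones of lower dimension need no separate treatment.

Several ingredients have earlier sources. The focus on a simplicial cone attached along a facet comes from \cite{GM}, as does the use of lattice points at height 1. The bottom-up procedure proposed there adjoins a shortest such point; we make a different choice, for which termination is easy to see. That choice is the usual reduction to Hermite normal form \cite[Chapter 4]{Schrijver}, and in the plane our recursion is the Hirzebruch--Jung algorithm \cite[Section 2.6]{Fulton}. The geometric step in Section \ref{3D} is a form of the elementary fact that a polygon can be grown from any polygon inside it by stacking triangles; compare \cite[Section 4]{Pyramidal}.

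\subsection{Cones}
A \emph{cone} is a pointed rational polyhedral cone in $\RR^d$. Equivalently, it is an intersection of finitely many rational linear half-spaces that contains no line \cite[Chapter 1]{BG}. The primitive lattice vectors on its extremal rays are its \emph{extremal generators}; the cone is \emph{simplicial} if they are linearly independent. We write $\RR_+$ and $\ZZ_+$ for the nonnegative reals and integers, and $\Lat(X)$ for the set of lattice points in $X$. A linear form is \emph{integral} if it takes integer values on lattice points. The set on which the forms $\ell_1,\ldots,\ell_r$ are all nonnegative is denoted by $\{\ell_1,\ldots,\ell_r\ge0\}$.

\section{The poset $\cones(d)$}

\subsection{Elementary extensions}
An inclusion of cones $C\subset D$ is an \emph{elementary extension} if $\Lat(D)=\Lat(C)+\ZZ_+w$ for some $w\in D\setminus C$. We write $C\le D$ if $D$ is obtained from $C$ by a finite, possibly empty, sequence of elementary extensions. This is the order of $\cones(d)$, and clearly $C\le D$ implies $C\subset D$. All cones of such a sequence lie in $D$. Hence, if $\dim D=n$, we may identify the linear span of $D$ with $\RR^n$ and its lattice with $\ZZ^n$.

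\subsection{Corners}
In the next lemma, the simplicial cone $T$ is the corner that the hyperplane $f=0$ cuts off $D$; see Figure \ref{picture}.

\begin{lemma}\label{corner}
Let $\ell_1,\ldots,\ell_{n-1},f$ be linearly independent integral forms on $\RR^n$, and let $D$ be a cone with
\begin{equation}\label{sandwich}
T:=\{\ell_1,\ldots,\ell_{n-1},f\ge0\}\ \subset\ D\ \subset\ \{\ell_1,\ldots,\ell_{n-1}\ge0\}.
\end{equation}
Then the cone $C=D\cap\{f\le0\}$ satisfies $C\le D$.
\end{lemma}

\begin{proof}
For $1\le i<n$, let $\Lambda_i\subset\ZZ^n$ be the subgroup on which $\ell_{i+1},\ldots,\ell_{n-1},f$ vanish. By linear independence, $\ell_i(\Lambda_i)=k_i\ZZ$ for a positive integer $k_i$. We use induction on $(k_1,\ldots,k_{n-1})$ in the lexicographic order, which is a well-order.

Rescale $f$ so that $f(\ZZ^n)=\ZZ$, and pick $w\in\ZZ^n$ with $f(w)=1$. Adding to $w$ suitable elements of $\Lambda_{n-1},\ldots,\Lambda_1$, in this order, we arrange that
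$$
0\le\ell_i(w)<k_i\qquad(1\le i<n).
$$
Put
$$
g_i=\ell_i-\ell_i(w)f,\qquad D_j=D\cap\{g_{j+1},\ldots,g_{n-1}\ge0\}.
$$
On $C$ we have $g_i\ge\ell_i\ge0$, so
$$
C\subset D_0\subset D_1\subset\cdots\subset D_{n-1}=D.
$$

\emph{The extension $C\subset D_0$ is elementary.} We have $w\in T$ and $g_i(w)=0$ for all $i$, so $w\in D_0\setminus C$. If $x\in\Lat(D_0)\setminus C$, then $f(x)$ is a positive integer, and the lattice point $y=x-f(x)w$ satisfies $f(y)=0$ and $\ell_i(y)=g_i(x)\ge0$. Thus $y\in T\cap\{f=0\}\subset C$.

\emph{For $1\le j<n$ we have $D_{j-1}\le D_j$.} If $\ell_j(w)=0$, then $g_j=\ell_j$ and the two cones are equal. Otherwise we apply the induction hypothesis to $D_j$ and the forms
\begin{equation}\label{new}
\ell_1,\ldots,\ell_j,\ g_{j+1},\ldots,g_{n-1},\ -g_j,
\end{equation}
with $-g_j$ in the role of $f$. Its assumptions follow from the identity
$$
f=(\ell_j-g_j)/\ell_j(w).
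$$
Indeed, wherever all the forms \eqref{new} are nonnegative, so is $f$, and hence so is $\ell_i=g_i+\ell_i(w)f$ for $i>j$. Such points lie in $T$, and therefore in $D_j$. This is the first inclusion in \eqref{sandwich}, and the second holds by the definition of $D_j$. The identity also shows that $\ell_j,g_{j+1},\ldots,g_{n-1},-g_j$ span the same space as $\ell_j,\ldots,\ell_{n-1},f$. So the forms \eqref{new} are linearly independent, and $k_1,\ldots,k_{j-1}$ are unchanged. Finally, the new $\Lambda_j$ contains $w$, so the new $k_j$ is at most $\ell_j(w)<k_j$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\fill[gray!15] (0,0)--(5,0)--(5.5,-0.7)--(2.5,-1.1)--(-0.5,-0.7)--cycle;
\draw (-0.5,-0.7)--(2.5,3.5)--(5.5,-0.7)--(2.5,-1.1)--cycle;
\draw (0,0)--(5,0);
\draw (0,0)--(3.875,1.575);
\draw (5,0)--(2.519,1.024);
\fill (2.519,1.024) circle (1.5pt);
\node[above left] at (2.55,1.0) {$w$};
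\node at (2.5,-0.55) {$C$};
\node at (2.5,0.42) {$0$};
\node at (3.75,1.0) {$1$};
\node at (2.5,2.1) {$2$};
\node[left] at (1.3,2.0) {$\ell_2=0$};
\node[right] at (3.7,2.0) {$\ell_1=0$};
\node[right] at (5.1,0.05) {$f=0$};
\end{tikzpicture}
\caption{A cross-section of $D$ for $n=3$. The cone $D_j$ is the union of $C$ and the triangles numbered $0,\ldots,j$.}\label{picture}
\end{figure}

\section{Cones in $\RR^3$}\label{3D}

\begin{theorem}[{\cite[Theorem 3.2]{GM}}]\label{main}
If $C\subset D$ are cones in $\RR^3$, then $C\le D$. Thus $\cones(3)$ is ordered by inclusion.
\end{theorem}

\begin{proof}
The cone $C$ is obtained from $D$ by intersecting with finitely many rational half-spaces. So it suffices to prove $D\cap\{\phi\le0\}\le D$ for every cone $D\subset\RR^3$ and every integral form $\phi$. We use induction on the number of extremal generators $v$ of $D$ with $\phi(v)>0$. If there are none, the two cones are equal.

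Otherwise fix such a $v$ and work in the span $\RR^n$ of $D$. A cross-section of $D$ is a point, a segment or a polygon, so $v$ has exactly $n-1$ neighboring extremal generators $u_1,\ldots,u_{n-1}$. Put $b_i=u_i$ if $\phi(u_i)\ge0$. If $\phi(u_i)<0$, let $b_i$ be a nonzero point of $\Lat(\RR_+u_i+\RR_+v)$ with $\phi(b_i)=0$. Then $b_1,\ldots,b_{n-1},v$ is a basis of $\RR^n$, and
$$
\RR_+v+\sum_i\RR_+b_i\ \subset\ D\ \subset\ \RR v+\sum_i\RR_+b_i.
$$
This is \eqref{sandwich} for the dual basis $\ell_1,\ldots,\ell_{n-1},f$, with denominators cleared. By Lemma \ref{corner}, the cone $D'=D\cap\{f\le0\}$ satisfies $D'\le D$.

Since $\phi(b_i)\ge0$ and $\phi(v)>0$, the form $\phi$ is positive on $D\setminus D'$. Every extremal ray of $D'$ is either an extremal ray of $D$ other than $\RR_+v$, or a ray $\RR_+b_i$ with $\phi(b_i)=0$. So the induction hypothesis applies to $D'$, and
\[
D\cap\{\phi\le0\}=D'\cap\{\phi\le0\}\le D'\le D.\qedhere
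\]
\end{proof}

\section{Further consequences}\label{Further}

\subsection{Simplicial cones}
For $d=3$, the next statement is essentially the basic case of the proof in \cite{GM}.

\begin{corollary}
In every dimension, a simplicial cone $D$ satisfies $F\le D$ for each of its faces $F$. In particular, $0\le D$.
\end{corollary}

\begin{proof}
For a facet, apply Lemma \ref{corner} with $D=T$. Facets of simplicial cones are simplicial, so we can iterate.
\end{proof}

\subsection{Height 1 extensions}
Let $C\subset\RR^d$ be a $d$-dimensional cone, and normalize the inequality $h\ge0$ of each of its facets by $h(\ZZ^d)=\ZZ$. For a lattice point $w$ with $\pm w\notin C$, one calls $C\subset C+\RR_+w$ a \emph{height 1 extension} if $h(w)=-1$ for every facet inequality that $w$ violates. Question 2.3 in \cite{GM} asks, in part, whether these extensions already generate the order. For full-dimensional cones in $\RR^3$ they do.

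\begin{corollary}
Any two $3$-dimensional cones $C\subset D$ in $\RR^3$ are joined by a sequence of height 1 extensions, in each of which only one facet inequality is violated.
\end{corollary}

\begin{proof}
Each step of the sequence built for Theorem \ref{main} is the first step in an application of Lemma \ref{corner}. It adjoins to a cone $E\cap\{f\le0\}$ a point $w\in E$ with $f(w)=1$. This cone contains $C$, so it is $3$-dimensional, and its only facet inequality violated by $w$ is $-f\ge0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses $n\le3$ only to ensure that $v$ has exactly $n-1$ neighbors. For $n\ge4$ a corner need not be simplicial, and we do not prove the conjecture of \cite{GM} for $d\ge4$.
\end{remark}

\end{document}
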